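\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}

\title{Quantum Threshold Secret Sharing\\with Shares of Half the Classical Size}
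\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharing one bit among $n$ parties with a threshold $1<k<n$ requires classical shares of $\log_2 n+O(1)$ bits. The standard scheme for sharing one qubit uses the same number of qubits. We show that half as many are necessary and sufficient. For every fixed $\varepsilon>0$ and $(\frac12+\varepsilon)n\le k<n$, the smallest share size of a perfect $((k,n))$ threshold scheme for a secret of $s$ qubits is $\max\{s,\frac12\log_2 n\}+O(1)$ qubits. Thresholds $k\le n/2$ are ruled out by no-cloning.

The schemes come from nested pairs of $\F_2$-linear codes, with the trace Euclidean inner product serving as the commutation form. An auxiliary code, which costs a constant number of qubits per party, makes this form alternating. The lower bound holds for all schemes, stabilizer or not. The leading term remains undetermined only when $2k-n=O(n/\log n)$.
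\end{abstract}

\section{Introduction}\label{sec:intro}

A threshold scheme distributes a secret among $n$ parties so that any $k$ of them can recover it while any $k-1$ learn nothing. The basic measure of its cost is the size of a share. For classical schemes this cost is understood. Shamir's scheme~\cite{Sha79} uses shares of $\lceil\log_2(n+1)\rceil$ bits even when the secret is a single bit. Kilian and Nisan (see~\cite{CCX13}) proved the lower bound $\log_2(n-k+2)$ for $k\ge2$, and Bogdanov, Guo, and Komargodski~\cite{BGK20} proved the lower bound $\log_2(k+1)$ for $k<n$. Hence, the optimum is $\log_2n+O(1)$ whenever $1<k<n$.

Cleve, Gottesman, and Lo~\cite{CGL99} showed that a quantum secret can be shared with threshold $k$ if and only if $k>n/2$. For a one-qubit secret their scheme has shares of $\log_2n+O(1)$ qubits. Gottesman~\cite{Got00} proved that a share is at least as large as a quantum secret, and at least half as large as a classical one. For pure-state schemes whose shares have the same dimension as the secret, bounds on quantum MDS codes force this dimension to be $\Omega(\sqrt n)$ (see~\cite{MM13} and~\cite{HG20}). How large the shares of a general quantum threshold scheme must be has, to our knowledge, remained open.

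Two approaches to smaller shares are available. Hybrid schemes~\cite{NMI01,FG12,JMP12} encrypt the secret and share the key classically. They reduce the quantum part of a share, but the classical part is still subject to the bounds above. Alternatively, a $q$-ary stabilizer MDS code of length $n+1$ and distance $n-k+2$ gives a scheme with shares of dimension $q$. The published infinite families of such codes have distance at most $q+1$ (see~\cite{GR15,Ball21} and, for recent work,~\cite{HJ26}). Ball~\cite{Ball21} proved that Hermitian self-orthogonal generalized Reed--Solomon (GRS) codes cannot exceed this value. When $n-k$ is proportional to $n$, both approaches therefore give shares of at least $\log_2n-O(1)$ qubits.

Our starting point is the work of Ezerman, Jitman, Ling, and Pasechnik~\cite{EJLP13} on asymmetric quantum codes. They showed that a nested pair of codes need only be linear over a subfield, and that the trace Euclidean inner product can then supply the duality. In their CSS-like construction a symbol of $\F_{2^e}$ labels a basis state of $e$ qubits. We use nested $\F_2$-linear pairs under the same inner product, but let a symbol label a Pauli operator on about $e/2$ qubits.

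Put $\lambda:=\max\{s,\frac12\log_2(k+1)\}$, where $s$ is the number of qubits in the secret. Our results for $n/2<k<n$ are as follows.
\begin{enumerate}
\item We construct threshold schemes with shares of
\[
\lceil\lambda\rceil+\left\lceil\frac{2n}{2k-n}\right\rceil
\]
qubits. No classical side information or prior entanglement is used.
\item Every scheme has a share of at least $\lambda$ qubits. The proof adapts the argument of~\cite{BGK20}. The optimal share size is thus determined up to an additive constant whenever $k/n$ is bounded away from $1/2$.
\item The same bounds hold for a classical secret of $2s$ bits when $n\le2k-2$. For $k/n$ bounded away from $1/2$, quantum shares therefore halve the classical optimum, up to an additive constant, for secrets of every length.
\end{enumerate}
We do not settle the thresholds closest to $n/2$. In particular, for $n=2k-1$ our construction does not improve on~\cite{CGL99}.

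Section~\ref{sec:prelims} collects the definitions. Section~\ref{sec:halving} turns a nested pair and an auxiliary code into a scheme, and Section~\ref{sec:components} constructs these two ingredients. Lower bounds are derived in Section~\ref{sec:lower} and compared with the construction in Section~\ref{sec:optimal}. Section~\ref{sec:conclude} lists what remains open. Two appendices contain a standard stabilizer argument and a deterministic version of the construction.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$ and $[n]:=\{1,\ldots,n\}$. A $k$-set is a subset of $[n]$ of size $k$. We write $\Tr$ for the trace mapping from $\F_{2^e}$ to $\F_2$ and $\tr$ for the trace of an operator.

\subsection{Coding Theory}

Let $U$ be a finite-dimensional vector space over $\F_2$. A \textit{code} over $U$ is an $\F_2$-subspace of $U^n$. The \textit{support} of $\vv=(v_1,\ldots,v_n)\in U^n$ is $\{i:v_i\ne0\}$, and its \textit{weight} is the size of the support. The word $\vv$ is \textit{supported in} $T$ if its support is a subset of $T$.

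A \textit{form} on $U$ is a symmetric bilinear map $\langle\cdot,\cdot\rangle:U\times U\to\F_2$. It extends to $U^n$ by summing over the coordinates. It is \textit{alternating} if $\langle u,u\rangle=0$ for all $u$, and \textit{symplectic} if it is alternating and nondegenerate. A code is \textit{self-orthogonal} if the form vanishes on it. Unless stated otherwise,
\begin{enumerate}
\item $\F_2^m$ carries the dot product, and
\item $\F_{2^e}$ carries the \textit{trace Euclidean inner product} $\langle x,y\rangle=\Tr(xy)$.
\end{enumerate}
Both are nondegenerate and neither is alternating. Indeed, $\langle u,u\rangle=\langle u,1\rangle$ in both cases, where $1$ is the all-one vector or the unit of the field.

The map $u\mapsto\langle u,u\rangle$ is linear for every form. The \textit{parity vector} of $\vv\in U^n$ is
\[
\pi(\vv):=(\langle v_1,v_1\rangle,\ldots,\langle v_n,v_n\rangle)\in\F_2^n\text{.}
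\]
It has even weight if and only if $\langle\vv,\vv\rangle=0$.

\begin{definition}\label{def:pair}
Nested codes $C_0\subset C_1\subseteq U^n$ are a \textit{$k$-threshold pair} if
\begin{enumerate}[(T1)]
\item for every $k$-set $T$, each coset of $C_0$ in $C_1$ contains a word supported in $T$, and
\item each word of $C_1\setminus C_0$ has weight at least $k$.
\end{enumerate}
The pair has \textit{quantum type} $s$ if $C_0$ is orthogonal to $C_1$ and the induced form makes $C_1/C_0$ a symplectic space of dimension $2s$. It has \textit{classical type} $\ell$ if $C_1$ is self-orthogonal and $C_1/C_0$ has dimension $\ell$.
\end{definition}

For either type, $\langle\vc,\vc\rangle=0$ for all $\vc\in C_1$.

\subsection{Quantum Secret Sharing}

Party $i$ holds a Hilbert space $\cH_i$ of finite dimension $q_i$. The \textit{share size} is $\max_i\log q_i$. For a state $\rho$ on $\cH:=\cH_1\otimes\cdots\otimes\cH_n$, let $\rho^T$ denote its marginal on the parties in $T$.

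\begin{definition}
A \textit{$((k,n))$ scheme for $s$ qubits} is a quantum channel $\cE$ from $(\C^2)^{\otimes s}$ to $\cH$ with two properties. For $|T|=k$, there is a channel that maps $\cE(\rho)^T$ to $\rho$ for every state $\rho$. For $|T|=k-1$, the state $\cE(\rho)^T$ does not depend on $\rho$.

A \textit{$(k,n)$ scheme for $\ell$ bits} is a family of $2^\ell$ states on $\cH$ whose marginals have pairwise orthogonal supports on every $k$-set and coincide on every $(k-1)$-set.
\end{definition}

Recovery and secrecy are thus both perfect. Mixed states are allowed, so hybrid schemes are included, with a classical bit counted as one qubit. The smallest share sizes of the two kinds of schemes are denoted by $\sigma_{\rm Q}(k,n,s)$ and $\sigma_{\rm C}(k,n,\ell)$, respectively.

Let $U$ be a symplectic space of dimension $2a$. A choice of symplectic basis identifies the elements of $U$ with the tensor products of $a$ Pauli matrices. Taking tensor products over the parties assigns to each $\vv\in U^n$ a Hermitian unitary operator $P(\vv)$ on $n$ systems of $a$ qubits each. The product $P(\vv)P(\vv')$ is a multiple of $P(\vv+\vv')$, and
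\begin{equation}\label{eq:pauli}
P(\vv)P(\vv')=(-1)^{\langle\vv,\vv'\rangle}P(\vv')P(\vv)\text{.}
\end{equation}
The $i$th tensor factor of $P(\vv)$ is the identity if $v_i=0$ and is traceless otherwise.

\section{The Halving Construction}\label{sec:halving}

We begin with the usual passage from stabilizer codes to secret sharing (cf.~\cite{CGL99,Got00,Mat20}), phrased for nested pairs.

\begin{theorem}\label{thm:stab}
Let $U$ be a symplectic space of dimension $2a$. A $k$-threshold pair in $U^n$ of quantum type $s$ yields a $((k,n))$ scheme for $s$ qubits. One of classical type $\ell$ yields a $(k,n)$ scheme for $\ell$ bits. In both cases each share consists of $a$ qubits.
\end{theorem}
\begin{IEEEproof}
Appendix A gives the details.
\end{IEEEproof}

Reed--Solomon codes provide threshold pairs over $\F_{2^e}$ with $e\approx\log n$. If the trace Euclidean inner product were alternating, Theorem~\ref{thm:stab} would give shares of about $\frac12\log n$ qubits. The form fails to be alternating by only one bit per coordinate, namely the parity. We cancel this bit with a second code, in a way that does not require any additional party to take part in the recovery.

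\begin{definition}\label{def:absorb}
A self-orthogonal code $B\subseteq(\F_2^m)^n$ is \textit{$k$-absorbing} if, for every $k$-set $T$ and every $\vp\in\F_2^n$ of even weight supported in $T$, there is a word $\vb\in B$ supported in $T$ with $\pi(\vb)=\vp$.
\end{definition}

\begin{theorem}\label{thm:halving}
Let $e$ be odd and $m$ be even. Suppose that $C_0\subset C_1\subseteq\F_{2^e}^n$ is a $k$-threshold pair of quantum type $s$ or of classical type $\ell$, and that $B\subseteq(\F_2^m)^n$ is $k$-absorbing. Then there is a $k$-threshold pair of the same type over a symplectic space of dimension $e+m-1$.
\end{theorem}
\begin{IEEEproof}
Equip $\F_{2^e}\oplus\F_2^m$ with the nondegenerate form
\[
\langle(x,y),(x',y')\rangle=\Tr(xx')+y\cdot y'\text{.}
\]
The element $w=(1,(1,\ldots,1))$ satisfies $\langle u,u\rangle=\langle u,w\rangle$ for all $u$. Hence, the form is alternating on $U:=w^\perp$. Since $\langle w,w\rangle=e+m=1$ in $\F_2$, the whole space is the orthogonal direct sum of $\F_2w$ and $U$. It follows that $U$ is symplectic of dimension $e+m-1$.

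For $j=0,1$, define
\[
D_j:=\{(\vc,\vb):\vc\in C_j,\ \vb\in B,\ \pi(\vc)=\pi(\vb)\}\text{,}
\]
where $(\vc,\vb)$ is read as the word with $i$th coordinate $(c_i,b_i)$. The condition $\pi(\vc)=\pi(\vb)$ says exactly that every coordinate lies in $U$. Thus, $D_0\subseteq D_1$ are codes over $U$. The linear map
\begin{equation}\label{eq:quot}
D_1\to C_1/C_0,\qquad(\vc,\vb)\mapsto\vc+C_0
\end{equation}
has kernel $D_0$.

Take a $k$-set $T$ and a coset in $C_1/C_0$. By (T1), the coset contains a word $\vc$ supported in $T$. The vector $\pi(\vc)$ is supported in $T$ and has even weight because $\langle\vc,\vc\rangle=0$. So there is a word $\vb\in B$ supported in $T$ with $\pi(\vb)=\pi(\vc)$. Then $(\vc,\vb)\in D_1$ is supported in $T$ and maps to the given coset. This shows that (\ref{eq:quot}) is onto and that $D_0\subset D_1$ satisfies (T1).

If $(\vc,\vb)\in D_1\setminus D_0$, then $\vc\in C_1\setminus C_0$ already has weight at least $k$. This is (T2). Finally, as $B$ is self-orthogonal,
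\[
\langle(\vc,\vb),(\vc',\vb')\rangle=\langle\vc,\vc'\rangle
\]
on $D_1$. Therefore, $D_0$ is orthogonal to $D_1$ and (\ref{eq:quot}) induces an isometry $D_1/D_0\to C_1/C_0$. The type is preserved.
\end{IEEEproof}

\begin{remark}
Several earlier ideas are related to this proof. Self-orthogonal binary codes describe commuting products of Majorana operators~\cite{BTL10}. Adding auxiliary Majorana modes and fixing a parity at each site is a familiar way to pass between fermions and spins on a lattice~\cite{Kit06,VC05}. Repairing commutation relations with extra qubits, which may be protected by a second code, underlies entanglement-assisted coding~\cite{BDH06,LB12}. What is needed here is a repair of constant size per party that works inside every $k$-set.
\end{remark}

\section{Three Constructions of Component Codes}\label{sec:components}

The first construction gives the threshold pairs. The other two give absorbing codes. One of these has a small explicit value of $m$, and the other can be made deterministic. Throughout this section $n/2<k<n$, so $n\ge3$.

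\subsection{Threshold Pairs from Reed--Solomon Codes}

The column multipliers below are the usual ones for self-dual GRS codes in characteristic two (see~\cite{GG08}).

\begin{proposition}\label{prop:RS}
Let $e=2a+1$ and $2^e\ge n+1$.
\begin{enumerate}[$i)$]
\item For $1\le s\le a$, there is a $k$-threshold pair of quantum type $s$ in $\F_{2^e}^n$.
\item For $n\le2k-2$ and $1\le\ell\le e$, there is a $k$-threshold pair of classical type $\ell$ in $\F_{2^e}^n$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Choose distinct $\alpha_0,\ldots,\alpha_n\in\F_{2^e}$. Let $J=\{0,1,\ldots,n\}$ in case $i)$ and $J=[n]$ in case $ii)$. Every element of $\F_{2^e}$ is a square, so we can define $u_i\ne0$ by
\[
u_i^2=\prod_{j\in J\setminus\{i\}}(\alpha_i-\alpha_j)^{-1}\quad\text{for }i\in J\text{.}
\]
In case $ii)$, also set $u_0=1$. The coefficient of $X^{|J|-1}$ in the Lagrange interpolation formula shows that
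\begin{equation}\label{eq:lagrange}
\sum_{i\in J}u_i^2h(\alpha_i)=0\quad\text{whenever }\deg h\le|J|-2\text{.}
\end{equation}

For $f\in\F_{2^e}[X]$ of degree at most $n-k$, put
\[
\vc(f):=(u_1f(\alpha_1),\ldots,u_nf(\alpha_n)),\quad\gamma(f):=u_0f(\alpha_0)\text{.}
\]
Given a nonzero $\F_2$-subspace $W$ of $\F_{2^e}$, define
\[
C_1:=\{\vc(f):\gamma(f)\in W\},\quad C_0:=\{\vc(f):\gamma(f)=0\}\text{.}
\]
A nonzero $f$ has at most $n-k$ roots, so $\vc(f)$ has weight at least $k$. This proves (T2) and shows that $\vc(f)$ determines $f$. For a $k$-set $T$, the scalar multiples $f$ of $\prod_{i\in[n]\setminus T}(X-\alpha_i)$ give words supported in $T$, and $\gamma(f)$ takes every value on them. Hence, (T1) holds and $\gamma$ identifies $C_1/C_0$ with $W$.

In both cases $2(n-k)\le|J|-2$, so (\ref{eq:lagrange}) applies to $h=fg$ for any two polynomials of degree at most $n-k$. In case $ii)$, it gives $\langle\vc(f),\vc(g)\rangle=0$, and any $W$ of dimension $\ell$ will do. In case $i)$, it gives
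\[
\langle\vc(f),\vc(g)\rangle=\Tr(\gamma(f)\gamma(g))\text{.}
\]
Since $e$ is odd, $\Tr(1)=1$. Thus, $\ker\Tr=1^\perp$ is symplectic of dimension $2a$. We take $W$ to be a symplectic subspace of it of dimension $2s$.
\end{IEEEproof}

\subsection{Absorbing Codes from Self-Dual Codes}

Call an element of $\F_2^m$ \textit{constant} if it is the zero vector or the all-one vector. A binary self-dual code of length $mn$ is regarded as a code in $(\F_2^m)^n$. All its words have an even number of ones, and it contains the all-one word $\1$.

\begin{lemma}\label{lem:criterion}
Let $B\subseteq(\F_2^m)^n$ be self-dual. If $\0$ and $\1$ are the only words of $B$ with at least $k$ constant coordinates, then $B$ is $k$-absorbing.
\end{lemma}
\begin{IEEEproof}
Fix a $k$-set $T$. Let $B_T\subseteq(\F_2^m)^T$ be the shortened code, which consists of the words of $B$ supported in $T$. Suppose that $\vy\in\F_2^T$ is orthogonal to $\pi(B_T)$, and let $\widehat\vy\in(\F_2^m)^T$ be obtained by repeating each $y_i$ exactly $m$ times. Then
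\[
\langle\widehat\vy,\vb\rangle=\vy\cdot\pi(\vb)=0\quad\text{for all }\vb\in B_T\text{.}
\]
The dual of a shortened code is the punctured dual code. So $\widehat\vy$ is the restriction to $T$ of a word of $B^\perp=B$. That word has at least $k$ constant coordinates, and is therefore $\0$ or $\1$. Hence, $\vy$ is the zero vector or the all-one vector. Taking duals, $\pi(B_T)$ contains every vector of even weight in $\F_2^T$.
\end{IEEEproof}

\begin{proposition}\label{prop:random}
Let $\mu=\lceil2n/(2k-n)\rceil$ and $m=2\mu$. A uniformly random binary self-dual code of length $mn$ is $k$-absorbing with probability at least $1-2(3/4)^n>0$.
\end{proposition}
\begin{IEEEproof}
We use the count of MacWilliams, Sloane, and Thompson~\cite{MST72}. For even $L$, a vector of $\F_2^L\setminus\{\0,\1\}$ with an even number of ones lies in a fraction $1/(2^{L/2-1}+1)$ of the self-dual codes of length $L$. A vector with an odd number of ones lies in none.

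The number of words in $(\F_2^m)^n$ with at least $k$ constant coordinates is at most
\[
\binom nk2^k\,2^{m(n-k)}\le3^n\,2^{m(n-k)}\text{.}
\]
So the hypothesis of Lemma~\ref{lem:criterion} fails with probability at most
\[
3^n\,2^{m(n-k)}\,2^{1-mn/2}=2\cdot3^n\,2^{-\mu(2k-n)}\le2\,(3/4)^n\text{.}
\]
This is less than $1$ since $n\ge3$.
\end{IEEEproof}

\subsection{Absorbing Codes from CSS-like Pairs}

A nested pair of the kind used in~\cite{EJLP13}, with enough logical qubits and both distances larger than $n-k$, also gives an absorbing code.

\begin{proposition}\label{prop:css}
Let $E_0\subset E_1\subseteq(\F_2^\mu)^n$ be codes with $\dim E_1-\dim E_0\ge n$. If all nonzero words of $E_1$ and of $E_0^\perp$ have weight larger than $n-k$, then there is a $k$-absorbing code with $m=2\mu+2$.
\end{proposition}
\begin{IEEEproof}
The dot product induces a perfect pairing between $E_1/E_0$ and $E_0^\perp/E_1^\perp$. We can therefore choose $\vx_1,\ldots,\vx_n\in E_1$ and $\vz_1,\ldots,\vz_n\in E_0^\perp$ such that $\vx_i\cdot\vz_j=1$ if and only if $i<j$. Let $B$ consist of the triples $(\vp,\vx,\vz)$ such that $\vp\in\F_2^n$ has even weight,
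\[
\vx\in\sum_ip_i\vx_i+E_0,\quad\text{and}\quad\vz\in\sum_ip_i\vz_i+E_1^\perp\text{.}
\]
This is a code over $\F_2\oplus\F_2^\mu\oplus\F_2^\mu$. Give this alphabet the form $pp'+x\cdot z'+x'\cdot z$. The product of two words of $B$ is
\[
\sum_ip_ip_i'+\sum_{i\ne j}p_ip_j'=\Big(\sum_ip_i\Big)\Big(\sum_jp_j'\Big)=0\text{,}
\]
and the parity vector of $(\vp,\vx,\vz)$ is $\vp$.

Let $T$ be a $k$-set. No nonzero word of $E_0^\perp$ is supported in $[n]\setminus T$, so the restriction of $E_0$ to these coordinates is onto. Each coset of $E_0$ thus contains a word supported in $T$. The same holds for $E_1^\perp$. Hence, every $\vp$ of even weight supported in $T$ extends to a word of $B$ supported in $T$.

It remains to change the alphabet. Adjoin an orthogonal summand $\F_2$, on which all words of $B$ vanish. A nondegenerate form over $\F_2$ that is not alternating has an orthonormal basis~\cite{Alb38}. So the enlarged alphabet is isometric to $\F_2^{2\mu+2}$. An isometry of the alphabet preserves supports and parity vectors.
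\end{IEEEproof}

\begin{corollary}\label{cor:explicit}
Fix $\varepsilon>0$. For $(\frac12+\varepsilon)n\le k<n$, a $k$-absorbing code with $m$ even and bounded in terms of $\varepsilon$ can be constructed in deterministic polynomial time.
\end{corollary}
\begin{IEEEproof}
Suitable codes $E_0$ and $E_1$ are given in Appendix B.
\end{IEEEproof}

\section{Lower Bounds}\label{sec:lower}

The bounds in this section are stated directly in terms of states. We write $\|A\|^2=\tr(A^\dagger A)$ and denote the partial trace over party $i$ by $\tr_i$. The following inequality is standard.

\begin{lemma}\label{lem:twirl}
Every state $\rho$ on $\mathcal K\otimes\cH_i$ satisfies $\rho\le q_i\,(\tr_i\rho)\otimes I$. Consequently, $\|\rho\|^2\le q_i\|\tr_i\rho\|^2$.
\end{lemma}
\begin{IEEEproof}
The average of the conjugates of $\rho$ by the $q_i^2$ Weyl operators on $\cH_i$ is $(\tr_i\rho)\otimes I/q_i$. All terms are positive semidefinite and one of them is $\rho/q_i^2$. This gives the first inequality. Taking the trace against $\rho$ gives the second.
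\end{IEEEproof}

Part $i)$ of the next theorem is a quantum version of the bound in~\cite{BGK20}. Part $ii)$ is due to Gottesman~\cite{Got00}, and we include a short proof.

\begin{theorem}\label{thm:lower}
Let $1\le k<n$. Consider a $(k,n)$ scheme for $\ell\ge1$ bits, or a $((k,n))$ scheme for $s\ge1$ qubits, in which case put $\ell=2s$. Then
\begin{enumerate}[$i)$]
\item $\sum_{i\in N}q_i^{-2}\le1$ for every $(k+1)$-set $N$, and
\item $q_i^2\ge2^\ell$ for every $i$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Take the encodings of two distinct classical secrets, or of two orthogonal pure quantum secrets. Let $\rho_0$ and $\rho_1$ be their marginals on $N$, and put $\Delta=\rho_0-\rho_1$. For $i\in N$, the maps
\[
\Phi_i(A):=(\tr_iA)\otimes I/q_i
\]
are commuting orthogonal projections on the space of operators. For $i\ne j$, the set $N\setminus\{i,j\}$ has size $k-1$, so secrecy gives $\Phi_i\Phi_j\Delta=0$. The operators $\Phi_i\Delta$ are therefore pairwise orthogonal. Expanding $\|\Delta-\sum_i\Phi_i\Delta\|^2\ge0$, we obtain
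\[
\|\Delta\|^2\ge\sum_{i\in N}\|\Phi_i\Delta\|^2=\sum_{i\in N}\frac{\|\tr_i\Delta\|^2}{q_i}\text{.}
\]
The two secrets are perfectly distinguishable on $N$ and on each $N\setminus\{i\}$. The corresponding marginals have orthogonal supports, so all cross terms vanish and
\begin{equation}\label{eq:bessel}
\|\rho_0\|^2+\|\rho_1\|^2\ge\sum_{i\in N}\frac{\|\tr_i\rho_0\|^2+\|\tr_i\rho_1\|^2}{q_i}\text{.}
\end{equation}
By Lemma~\ref{lem:twirl}, the right-hand side is at least $(\|\rho_0\|^2+\|\rho_1\|^2)\sum_{i\in N}q_i^{-2}$. This proves $i)$.

For $ii)$, choose a $(k-1)$-set $T$ with $i\notin T$. We first find $2^\ell$ states $\rho_x$ on some $\mathcal K\otimes\cH_i$ that have orthogonal supports and a common marginal $\tau$ on $\mathcal K$. For a classical secret, take the marginals on $T\cup\{i\}$. For a quantum secret, encode one half of each of the $4^s$ Bell basis states, and let $\mathcal K$ consist of the other half and the shares in $T$. Let $\Pi_x$ be the support projector of $\rho_x$. By Lemma~\ref{lem:twirl},
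\[
2^\ell=\sum_x\tr(\Pi_x\rho_x)\le q_i\sum_x\tr\big(\Pi_x(\tau\otimes I)\big)\le q_i^2\text{.}
\]
\end{IEEEproof}

A classical secret can also be shared with $k<n/2$. Stabilizer schemes then obey the full classical bound of~\cite{BGK20}. Call a $(k,n)$ scheme \textit{flat} if, for every set $T$, the marginals on $T$ are proportional to projectors of a common rank. The schemes for classical secrets in Theorem~\ref{thm:stab} are flat.

\begin{proposition}\label{prop:minority}
If $n\ge2k+1$, then every flat $(k,n)$ scheme for $\ell\ge1$ bits has share size at least $\log(k+1)$.
\end{proposition}
\begin{IEEEproof}
Let $S(T)$ be the von Neumann entropy of the marginals on $T$. By flatness, their squared norm is $2^{-S(T)}$. Put $S(i|T)=S(T\cup\{i\})-S(T)$ and $q=\max_iq_i$. Inequality (\ref{eq:bessel}) gives
\[
\sum_{i\in N}2^{S(i|N\setminus\{i\})}\le q
\]
for every $(k+1)$-set $N$. Choose uniformly at random a party $i$ and two disjoint $k$-sets $T,T'$ not containing it. Strong subadditivity~\cite{LR73}, in its weak monotonicity form, states that $S(i|T)+S(i|T')\ge0$. So the expectation of $S(i|T)$ is nonnegative and, by convexity, that of $2^{S(i|T)}$ is at least $1$. Averaging the displayed inequality over $N$ yields $k+1\le q$.
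\end{IEEEproof}

\section{The Optimal Share Size}\label{sec:optimal}

We can now put the construction and the lower bound together.

\begin{theorem}\label{thm:main}
Let $n/2<k<n$ and $\mu=\lceil2n/(2k-n)\rceil$.
\begin{enumerate}[$i)$]
\item For $s\ge1$ and $\lambda=\max\{s,\frac12\log(k+1)\}$,
\[
\lambda\le\sigma_{\rm Q}(k,n,s)\le\lceil\lambda\rceil+\mu\text{.}
\]
\item For $n\le2k-2$, $\ell\ge1$, and $\lambda=\frac12\max\{\ell,\log(k+1)\}$,
\[
\lambda\le\sigma_{\rm C}(k,n,\ell)\le\lceil\lambda\rceil+\mu\text{.}
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thm:lower}. For the upper bounds, let $a=\lceil\lambda\rceil$ and $e=2a+1$. Then $2^e\ge2(k+1)>n+1$. Moreover, $s\le a$ in case $i)$ and $\ell\le e$ in case $ii)$. Proposition~\ref{prop:RS} gives a $k$-threshold pair of the required type over $\F_{2^e}$, and Proposition~\ref{prop:random} gives a $k$-absorbing code with $m=2\mu$. By Theorem~\ref{thm:halving}, there is a pair of the same type over a symplectic space of dimension $2(a+\mu)$. Theorem~\ref{thm:stab} turns it into a scheme with shares of $a+\mu$ qubits.
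\end{IEEEproof}

\begin{corollary}\label{cor:main}
For $(\frac12+\varepsilon)n\le k<n$ and all $s\ge1$,
\[
\sigma_{\rm Q}(k,n,s)=\max\{s,\tfrac12\log n\}+O(1/\varepsilon)\text{.}
\]
Furthermore, $\sigma_{\rm Q}(k,n,1)=(\frac12+o(1))\log n$ whenever $k<n$ and $(2k-n)(\log n)/n\to\infty$.
\end{corollary}
\begin{IEEEproof}
The quantities $\frac12\log(k+1)$ and $\frac12\log n$ differ by at most $\frac12$. We have $\mu\le\lceil1/\varepsilon\rceil$ in the first case and $\mu=o(\log n)$ in the second.
\end{IEEEproof}

\begin{remark}
Unequal shares do not help. By Theorem~\ref{thm:lower} and the inequality of arithmetic and geometric means, the average of $\log q_i$ over any $(k+1)$-set is at least $\lambda$. The total size of the shares is therefore at least $\lambda n$.
\end{remark}

The lower bound is attained exactly for infinitely many $n$.

\begin{example}
Let $q=2^a$ and $n=q^2$. There is a $[[q^2+1,q^2-3,3]]_q$ stabilizer code whose stabilizer is a Hermitian self-orthogonal $[q^2+1,2,q^2]_{q^2}$ code $D$~\cite{Ball21}. View $D$ as a self-orthogonal code over a symplectic space of dimension $2a$. Shorten and puncture it at one coordinate to get $C_0\subset C_1$. Since $D$ is MDS, this is an $(n-1)$-threshold pair. The form on $C_1/C_0$ is that of the deleted coordinate, so the pair has quantum type $a$. Theorems~\ref{thm:stab} and~\ref{thm:lower} give $\sigma_{\rm Q}(4^a-1,4^a,s)=a$ for $1\le s\le a$.
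\end{example}

Table~\ref{table:comp} compares the share sizes for $k=3n/4$. The polynomial scheme of~\cite{CGL99} needs $q\ge2k-1$. A scheme obtained from a Hermitian self-orthogonal GRS code as in the example needs $q\ge n-k+1$, by~\cite{Ball21}. The two corresponding columns list these necessary values of $\log q$.

\begin{table}[t]
\caption{Share Sizes in Qubits for $k=3n/4$ and $s=1$}
\label{table:comp}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & \textbf{Polynomial} & \textbf{Hermitian GRS} & \textbf{Th.~\ref{thm:main}} & \textbf{Lower bound}\\
\hline
$2^{10}$ & $10.58$ & $8.01$ & $9$ & $4.79$\\
$2^{16}$ & $16.58$ & $14.00$ & $12$ & $7.79$\\
$2^{20}$ & $20.58$ & $18.00$ & $14$ & $9.79$\\
$2^{30}$ & $30.58$ & $28.00$ & $19$ & $14.79$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and Open Problems}\label{sec:conclude}

For every fixed ratio $k/n$ in $(\frac12,1)$, a qubit can be shared with shares of dimension $O(\sqrt n)$, and this order is optimal. The saving comes from working over $\F_2$. Over this subfield the trace Euclidean inner product differs from a commutation form by one parity bit per party, and these bits can be cancelled at constant cost.

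The cost of the cancellation grows as $k$ approaches $n/2$. For $n=2k-1$, we only know that $\sigma_{\rm Q}(k,n,1)$ lies between $\frac12\log n-O(1)$ and $\log n+O(1)$. Determining the leading term there is the main problem left open. It would also be interesting to know whether Proposition~\ref{prop:minority} holds without the flatness assumption.

\section*{Appendix A: Proof of Theorem~\ref{thm:stab}}

Let $D\subseteq U^n$ be self-orthogonal with basis $\vv_1,\ldots,\vv_r$. By (\ref{eq:pauli}), the operators $P(\vv_j)$ are commuting Hermitian unitaries. Hence,
\[
g\Big(\sum_jt_j\vv_j\Big):=\prod_jP(\vv_j)^{t_j}
\]
defines a group homomorphism on $D$ with $g(\vv)=\pm P(\vv)$. For each character $\chi$ of $D$, the operator $|D|^{-1}\sum_{\vv\in D}\chi(\vv)g(\vv)$ is a projector of rank $2^{an}/|D|$. Tracing out the parties outside $T$ annihilates $P(\vv)$ unless $\vv$ is supported in $T$.

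\begin{IEEEproof}[Proof for classical type]
Take $D=C_1$. There are $2^\ell$ characters $\chi$ of $C_1$ that are trivial on $C_0$. Encode the secret $\chi$ as the state
\[
\rho_\chi:=2^{-an}\sum_{\vv\in C_1}\chi(\vv)g(\vv)\text{.}
\]
Only the words supported in $T$ contribute to $\rho_\chi^T$. In particular, the marginal is proportional to a projector whose rank does not depend on $\chi$. If $|T|=k-1$, these words all lie in $C_0$ by (T2), so $\rho_\chi^T$ does not depend on $\chi$.

If $|T|=k$, then by (T1) each coset of $C_0$ has a representative $\vv$ supported in $T$. The operators $g(\vv)$ commute, act on $T$ only, and satisfy $g(\vv)\rho_\chi=\chi(\vv)\rho_\chi$. Measuring them determines $\chi$ with certainty.
\end{IEEEproof}

\begin{IEEEproof}[Proof for quantum type]
Take $D=C_0$ and $\Pi=|C_0|^{-1}\sum_{\vv\in C_0}g(\vv)$. Choose words $\vx_1,\vz_1,\ldots,\vx_s,\vz_s\in C_1$ whose cosets form a symplectic basis of $C_1/C_0$. The operators $X_j=P(\vx_j)$ and $Z_j=P(\vz_j)$ satisfy the relations of the Pauli generators on $s$ qubits. They define a unital $*$-homomorphism $\varphi$ from the algebra of $2^s\times2^s$ matrices to the operators on $\cH$.

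Since $C_0$ is orthogonal to $C_1$, the image of $\varphi$ commutes with $\Pi$. The range of $\Pi$ therefore factors as $\C^{2^s}\otimes\mathcal G$, with $\varphi(A)$ acting as $A\otimes I$. Define the channel
\[
\cE(\rho):=\rho\otimes\frac{I}{\dim\mathcal G}=\frac{\varphi(\rho)\Pi}{\dim\mathcal G}\text{.}
\]

Write $\rho$ as $2^{-s}I$ plus a combination of nonidentity Pauli operators. Then $\cE(\rho)$ equals $\Pi/\tr\Pi$ plus a combination of operators $P(\vv)$ with $\vv\in C_1\setminus C_0$. By (T2), none of these words is supported in a $(k-1)$-set. This proves secrecy.

Let $T$ be a $k$-set. By (T1), multiplying each $X_j$ and $Z_j$ by a suitable $g(\vv)$ with $\vv\in C_0$ gives Hermitian unitaries $X_j'$ and $Z_j'$ that act on $T$ only. They satisfy the same relations and define a unital $*$-homomorphism $\varphi'$. Since $g(\vv)\Pi=\Pi$, we have $\varphi'(A)\Pi=\varphi(A)\Pi$ for all $A$. The space held by $T$ factors as $\C^{2^s}\otimes\mathcal G'$, with $\varphi'(A)$ acting as $A\otimes I$. For every $A$,
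\[
\tr\big(\varphi'(A)\cE(\rho)\big)=\tr\big(\varphi(A)\cE(\rho)\big)=\tr(A\rho)\text{.}
\]
Thus, the parties in $T$ recover $\rho$ by discarding $\mathcal G'$.
\end{IEEEproof}

\section*{Appendix B: Proof of Corollary~\ref{cor:explicit}}

Let $r$ be the smallest power of $2$ with $r-1\ge4/\varepsilon$. The $j$th function field in the tower of Garcia and Stichtenoth~\cite{GS96} over $\F_{r^2}$ has genus $g\le r^j$. It has a rational place $P_\infty$ and at least $M:=(r-1)r^j$ other rational places. Generator matrices of the associated one-point codes can be computed in deterministic polynomial time~\cite{SAKSD01}.

Choose the smallest $j\ge1$ with $M\ge\lceil1/\varepsilon\rceil n$, and put $\nu=\lfloor M/n\rfloor$. Then $\nu\ge1/\varepsilon$, and $\nu$ is bounded in terms of $\varepsilon$. Since $M\le2\nu n$,
\[
2g\le\frac{2M}{r-1}\le\varepsilon\nu n\text{.}
\]
Assign $\nu$ of the $M$ places to each party. For $h=0,1$, let $E_h$ be the code obtained by evaluating the Riemann--Roch space $L(t_hP_\infty)$ at these $\nu n$ places, where
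\[
t_0=\nu(n-k)+2g-1\quad\text{and}\quad t_1=\nu k-1\text{.}
\]
We have $t_0\ge2g-1$, $t_1<\nu n$, and
\[
t_1-t_0=\nu(2k-n)-2g\ge\varepsilon\nu n\ge n\text{.}
\]
By the Riemann--Roch theorem, $E_0$ has codimension $t_1-t_0$ in $E_1$ over $\F_{r^2}$. The designed distances~\cite[Ch.~2]{Sti09} of $E_1$ and $E_0^\perp$ are $\nu n-t_1$ and $t_0-2g+2$, respectively. Both equal $\nu(n-k)+1$. So a nonzero word of either code is nonzero at more than $n-k$ parties.

Expand all symbols in a self-dual basis of $\F_{r^2}$ over $\F_2$. This carries the trace Euclidean inner product to the dot product, and hence dual codes to dual codes. The resulting pair satisfies the hypotheses of Proposition~\ref{prop:css} with $\mu=2\nu\log r$. The proof of that proposition uses only linear algebra, so the absorbing code is obtained in polynomial time.

\end{document}
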